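\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\def\sech{{\rm sech}}
\def\eps{\varepsilon}
\def\D{\mathcal{D}}
\def\B{\mathcal{B}}

\begin{document}

\title{Vector nematicons are subsonic and never antidark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiscale expansions predict that the coupled defocusing nonlocal nonlinear Schr\"odinger system for light in nematic liquid crystals supports supersonic antidark solitons once the nonlocality exceeds a critical value. We settle this question for the full system. For any number of beams and all values of the parameters, we prove that every solitary wave on a continuous-wave background is strictly slower than sound and has an intensity dip. Hence exactly localized antidark solitons do not exist, whatever their amplitude or number of humps. The speed limit is sharp: when the two beams have the same ratio of nonlinearity to diffraction, we give exact dark-bright solitons for every subsonic speed and every degree of nonlocality. For one beam, the result proves the conjectured absence of supersonic traveling waves in the one-dimensional nonlocal Gross-Pitaevskii equation with exponential kernel.
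\end{abstract}

\maketitle

\section{Introduction}

A continuous-wave (cw) beam in a defocusing Kerr medium carries dark solitons, which are intensity dips that move more slowly than the long linear waves, or sound, of the background \cite{kivshar}. A second beam allows for dark-dark and dark-bright pairs. In nematic liquid crystals the nonlinear response is nonlocal, and the corresponding structures are known as nematicons \cite{peccianti}. Both two-color nematicons \cite{alberucci} and, in doped samples, dark ones \cite{piccardi} have been observed.

Nonlocality also appears to permit \emph{antidark} solitons, which are humps on the background. They were obtained for one beam from a Korteweg-de Vries (KdV) reduction \cite{horikis15}. Horikis and Frantzeskakis \cite{hf} extended this to two beams. They found dark-dark pairs for nonlocality $\nu$ below a critical value $\nu_c$, supersonic antidark-antidark pairs above it, and dark-bright pairs governed by a Mel'nikov system. Two-dimensional versions followed \cite{hf17,kouts}. These results are formal and concern small amplitudes.

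El and Smyth \cite{el} showed that such humps resonate with short linear waves, and modeled the effect by a fifth-order KdV equation; see also Ref.~\cite{baqer}. Resonance alone does not decide whether solitons exist. For the standard fifth-order KdV equation there are nonexistence theorems \cite{hammersley,amick}, but closely related equations have families of truly localized ``embedded'' solitons \cite{tovbis,barrio}. Moreover, the general theory of such resonances \cite{lombardi} applies only at small amplitude.

The same question arises for the nonlocal Gross-Pitaevskii equation, where finite-energy traveling waves are conjectured not to exist at or above the speed of sound \cite{dll}. In one dimension, de Laire and L\'opez-Mart\'inez \cite{dll} proved this at exactly the speed of sound for a class of kernels. To our knowledge, the supersonic case has remained open for the exponential kernel of the nematic model.

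Here we answer both questions without any small parameter. Section~II reduces the traveling wave problem to a system with a first integral. In Section~III we prove that all solitary waves are subsonic and that none is antidark. Section~IV gives exact dark-bright pairs which fill the whole subsonic range, and Section~V discusses the scope of the results. The two estimates on which the proof rests are derived in the Appendices.

\section{The governing equations}

We use the defocusing model of Ref.~\cite{hf}, with any number $M\ge1$ of beams in place of two:
\begin{subequations}\label{model}
\begin{gather}
i\frac{\partial E_j}{\partial z}+\frac{d_j}{2}\frac{\partial^2E_j}{\partial x^2}-2g_j\theta E_j=0,\qquad j=1,\dots,M,\\
\nu\frac{\partial^2\theta}{\partial x^2}-2q\theta=-2\sum_j g_j|E_j|^2 .
\end{gather}
\end{subequations}
Here $E_j$ are the field envelopes, $\theta$ is the director rotation, and $d_j,g_j,\nu,q$ are arbitrary positive constants. The beams in a nonempty set $\D$ have backgrounds $u_j>0$. The remaining ones, if any, are bright and form the set $\B$. The background angle and the speed of sound are
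\begin{equation}\label{sound}
\theta_b=\frac1q\sum_{j\in\D}g_ju_j^2,\qquad C^2=\frac2q\sum_{j\in\D}d_jg_j^2u_j^2 .
\end{equation}
(In Sec.~III of Ref.~\cite{hf}, $C^2$ is printed with $g_j$ in place of $g_j^2$. The two agree for the values $g_j=1$ used in the simulations there.)

With $\xi=x-cz$, a \emph{solitary wave} of speed $c$ is a classical solution
\[
\theta=\theta_b+\phi(\xi),\qquad
E_j=u_je^{-2ig_j\theta_bz}U_j(\xi)\ \ (j\in\D),\qquad
E_j=e^{i\Omega_jz}U_j(\xi)\ \ (j\in\B),
\]
with real $\Omega_j$ and real $\phi\not\equiv0$, such that as $|\xi|\to\infty$
\[
\phi\to0,\qquad |U_j|\to1,\ U_j'\to0\ \ (j\in\D),\qquad U_j\to0\ \ (j\in\B).
\]
No symmetry or rate of decay is assumed. The wave is \emph{antidark} if $|U_j|\ge1$ everywhere for all $j\in\D$.

Set $\psi_j=U_je^{-ic\xi/d_j}$ and
\[
\sigma=\frac{\nu}{2q},\quad \gamma_j=\frac{4g_j}{d_j},\quad k_j=\frac{|c|}{d_j},\quad
m_j=\frac{g_ju_j^2}{q}\ \ (j\in\D),\quad m_j=\frac{g_j}{q}\ \ (j\in\B).
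\]
For $j\in\D$ write $\rho_j=|\psi_j|$ and $n_j=\rho_j^2-1$. Then Eqs.~\eqref{model} become
\begin{gather}
\psi_j''+(\lambda_j-\gamma_j\phi)\psi_j=0,\label{psi}\\
\sigma\phi''=\phi-\sum_{\D}m_jn_j-\sum_{\B}m_j|\psi_j|^2,\label{phi}
\end{gather}
where $\lambda_j=k_j^2$ for $j\in\D$ and $\lambda_j=k_j^2-2(\Omega_j+2g_j\theta_b)/d_j$ for $j\in\B$. The second derivatives of $\phi$ and of the bright $\psi_j$ tend to zero at infinity, and hence so do their first derivatives. From Eq.~\eqref{psi},
\begin{equation}\label{convex}
(|\psi_j|^2)''=2|\psi_j'|^2+2(\gamma_j\phi-\lambda_j)|\psi_j|^2 .
\end{equation}
A bounded convex function on the line is constant, so $|\psi_j|$ is constant whenever $\lambda_j\le\gamma_j\inf\phi$.

Now let $c\ne0$. For $j\in\D$ the current ${\rm Im}(\bar\psi_j\psi_j')$ is constant and equal to $-c/d_j$. Thus $\rho_j>0$ and
\begin{equation}\label{rho}
\rho_j''=\frac{k_j^2}{\rho_j^3}-(k_j^2-\gamma_j\phi)\rho_j .
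\end{equation}
In this notation,
\begin{equation}\label{mach}
\sum_{\D}\frac{m_j\gamma_j}{2k_j^2}=\frac{C^2}{c^2}.
\end{equation}
The system has the first integral
\begin{equation}\label{energy}
\frac\sigma2\phi'^2=\frac{\phi^2}{2}
+\sum_{\D}\frac{m_j}{\gamma_j}\Big[\rho_j'^2+\frac{k_j^2n_j^2}{\rho_j^2}-\gamma_j\phi n_j\Big]
+\sum_{\B}\frac{m_j}{\gamma_j}\Big[|\psi_j'|^2+(\lambda_j-\gamma_j\phi)|\psi_j|^2\Big].
\end{equation}
Indeed, both sides vanish at infinity and have derivative $\sigma\phi'\phi''$.

When $p_j=(k_j^2-\gamma_j\phi)^{1/2}$ is positive, the first bracket equals $\rho_j'^2+(k_j/\rho_j-p_j\rho_j)^2-(k_j-p_j)^2$. Therefore, at any point where all $p_j>0$ and the bright brackets are nonnegative,
\begin{equation}\label{Pi}
\frac\sigma2\phi'^2\ \ge\ \Pi(\phi):=\frac{\phi^2}{2}-\sum_{\D}\frac{m_j}{\gamma_j}(k_j-p_j)^2=-\int_0^\phi f(s)\,ds,
\end{equation}
where
\[
f(\phi)=\sum_{\D}m_j\Big(\frac{k_j}{p_j}-1\Big)-\phi .
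\]
The function $f$ is strictly convex and $f(0)=0$.

\section{Absence of antidark soliton pairs}

Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Every solitary wave of Eqs.~\eqref{model} satisfies $|c|<C$ and $\min\phi<0$. At a point where $\phi$ is smallest, $|E_j|<u_j$ for at least one $j\in\D$. In particular, there are no sonic, supersonic or antidark solitary waves.}

\medskip
The proof uses two estimates. The first concerns supersonic speeds, for which the linearization about the background is governed by
\begin{equation}\label{F}
F(s)=1-\sigma s-\sum_{\D}\frac{2m_j\gamma_j}{s+4k_j^2}.
\end{equation}
For $|c|>C$ we have $F(0)>0$ by Eq.~\eqref{mach}. Since $F$ is concave for $s\ge0$ and tends to $-\infty$, it has a unique positive zero $\kappa^2$, $\kappa>0$. The estimate says that when a hump in the director reaches its first crest, all the intensities are still rising.

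\medskip\noindent\textbf{Proposition 1.} \emph{Let $|c|>C$ and let $\B$ be empty. Equations~\eqref{phi} and \eqref{rho} have a solution on $\xi<0$ that tends exponentially to the background as $\xi\to-\infty$, has $\phi>0$ and $\phi'>0$, and satisfies $\phi\to\phi_0<\infty$, $\phi'\to0$ as $\xi\uparrow0$. For every $j$ and all $\xi<0$,}
\begin{equation}\label{slope}
n_j'(\xi)\ \ge\ \frac{2\pi\gamma_jk_j\,\phi_0}{\kappa^2\sinh(2\pi k_j/\kappa)}\,e^{\kappa\xi}.
\end{equation}

The second estimate bounds the mean intensity of one beam in a repulsive potential.

\medskip\noindent\textbf{Proposition 2.} \emph{Let $k,P>0$, let $V\ge0$ be continuous, and let $\rho>0$ solve $\rho''=k^2\rho^{-3}-(P^2-V)\rho$. Put}
\[
I(a,b)=\int_a^b\Big(\rho^2-\frac kP-\frac{kV}{2P^3}\Big)d\xi .
\]
\emph{(i) If $a<b$ and $\rho'(a)\ge0\ge\rho'(b)$, then $I(a,b)\ge0$.}

\noindent\emph{(ii) If the hypotheses hold on the whole line, $V\not\equiv0$, and $\rho^2\to k/P$, $\rho'\to0$ at $\pm\infty$, then $\liminf_{R\to\infty}I(-R,R)>0$.}

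\medskip
These are proved in Appendices A and B. We now prove the Theorem in four steps.

\medskip\noindent\emph{Step 1: a negative minimum forces $|c|<C$.}
Suppose that $\phi_-=\min\phi<0$. We may assume $c\neq0$. By Eq.~\eqref{convex}, every nonzero bright component has $\lambda_j>\gamma_j\phi_-$. The bright brackets in Eq.~\eqref{energy} are therefore nonnegative at the minimum, and Eq.~\eqref{Pi} gives $\Pi(\phi_-)\le0$. Since $p_j>k_j$ there,
\[
(k_j-p_j)^2=\frac{\gamma_j^2\phi_-^2}{(k_j+p_j)^2}<\frac{\gamma_j^2\phi_-^2}{4k_j^2},
\qquad\text{so}\qquad
0\ge\Pi(\phi_-)>\frac{\phi_-^2}{2}\Big(1-\frac{C^2}{c^2}\Big).
\]
Hence $|c|<C$. Also $\phi''\ge0$ at the minimum, so Eq.~\eqref{phi} gives $\sum_\D m_jn_j\le\phi_-<0$, and some $n_j$ is negative.

It remains to show that $\phi\ge0$ is impossible. We assume $\phi\ge0$ in the remaining steps.

\medskip\noindent\emph{Step 2: speeds $|c|\le C$.}
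If $c=0$, then $\lambda_j=0$ for $j\in\D$. So $|\psi_j|\equiv1$, and Eq.~\eqref{convex} gives $\phi\equiv0$, which is excluded.

If $0<|c|\le C$, apply Proposition~2(ii) with $P=k=k_j$ and $V=\gamma_j\phi$. There is $\eps>0$ such that, for all $j\in\D$ and all large $R$,
\[
\int_{-R}^Rn_j\,d\xi\ge\frac{\gamma_j}{2k_j^2}\int_{-R}^R\phi\,d\xi+\eps .
\]
Integrating Eq.~\eqref{phi} and using Eq.~\eqref{mach}, we obtain
\[
\sigma\big[\phi'\big]_{-R}^{R}\le\Big(1-\frac{C^2}{c^2}\Big)\int_{-R}^R\phi\,d\xi-\eps\sum_\D m_j\le-\eps\sum_\D m_j .
\]
This contradicts $\phi'\to0$.

\medskip\noindent\emph{Step 3: the two flanks of a supersonic wave.}
Let $|c|>C$. Bright components with $\lambda_j\le0$ vanish by Eq.~\eqref{convex}, and we discard them. The quadratic form
\[
\frac{\phi^2}{2}+\sum_\D\frac{m_j}{\gamma_j}\big(k_j^2n_j^2-\gamma_j\phi n_j\big)
=\frac{\phi^2}{2}\Big(1-\frac{C^2}{c^2}\Big)+\sum_\D\frac{m_jk_j^2}{\gamma_j}\Big(n_j-\frac{\gamma_j\phi}{2k_j^2}\Big)^2
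\]
is positive definite. So Eq.~\eqref{energy} gives, for some $\eps>0$ and all large $|\xi|$,
\begin{equation}\label{cone}
\phi'^2\ge\eps^2\Big[\phi^2+\sum_\D(n_j^2+\rho_j'^2)+\sum_\B(|\psi_j|^2+|\psi_j'|^2)\Big].
\end{equation}
If $\phi'$ vanished at such a point, the solution would pass through the equilibrium and be trivial. Thus $\phi'\ge\eps\phi>0$ near $-\infty$, and $\phi$ decays exponentially there. Since $\phi''$ is bounded, interpolation shows that $\phi'$ decays exponentially too, and by Eq.~\eqref{cone} so do all the other variables.

For a bright component with $\lambda_j>0$, the quantity $e_j=|\psi_j'|^2+\lambda_j|\psi_j|^2$ obeys $|e_j'|\le\gamma_j\lambda_j^{-1/2}\phi\,e_j$. As $\phi$ is integrable at $-\infty$ and $e_j\to0$, Gronwall's inequality gives $e_j\equiv0$. No bright component remains.

The linearization of Eqs.~\eqref{phi} and \eqref{rho} about the background is
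\[
\sigma\phi''=\phi-\sum_\D m_jn_j,\qquad n_j''+4k_j^2n_j=2\gamma_j\phi .
\]
Its eigenvalues $\Lambda$ are the roots of $F(\Lambda^2)\prod_j(\Lambda^2+4k_j^2)$. If $F$ has $r$ distinct poles, it has $r+1$ zeros. One lies between each pair of consecutive poles, one lies between the largest pole and $0$, and the last is $\kappa^2$. Hence $\pm\kappa$ are simple eigenvalues and all the others are purely imaginary. The eigenvector for $\kappa$ has a nonzero $\phi$ component.

We use the unstable manifold theorem \cite{hartman} in this form: if an equilibrium of a smooth vector field has exactly one eigenvalue with positive real part, counted with multiplicity, then exactly two nonconstant orbits approach it exponentially as $\xi\to-\infty$, along opposite directions of the eigenvector. Only one of these orbits has $\phi>0$ near the equilibrium. The left flank of the solitary wave is therefore a translate of the solution of Proposition~1, and there is a point $\xi_-$ with
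\[
\phi'>0\ \text{on}\ (-\infty,\xi_-),\qquad\phi'(\xi_-)=0,\qquad\rho_j'(\xi_-)>0\ \text{for all }j.
\]
The equations are invariant under $\xi\to-\xi$, so there is also a point $\xi_+$ with
\[
\phi'<0\ \text{on}\ (\xi_+,\infty),\qquad\phi'(\xi_+)=0,\qquad\rho_j'(\xi_+)<0\ \text{for all }j.
\]
The signs of $\phi'$ give $\xi_-\le\xi_+$, and the signs of $\rho_j'$ give $\xi_-\ne\xi_+$. This already excludes waves with a single hump.

\medskip\noindent\emph{Step 4: the flanks cannot be joined.}
Let $\phi_1$ be the minimum of $\phi$ on $[\xi_-,\xi_+]$. Whether it is attained inside or at an end point, $\phi'=0$ there. If $\phi_1=0$, Eq.~\eqref{energy} would put the solution at the equilibrium, so $\phi_1>0$.

Next, $P_j^2:=k_j^2-\gamma_j\phi_1$ is positive for every $j$. Otherwise Eq.~\eqref{rho} would give $\rho_j''>0$ on the whole interval, contrary to $\rho_j'(\xi_-)>0>\rho_j'(\xi_+)$. Thus Eq.~\eqref{Pi} applies at the minimum and yields $\int_0^{\phi_1}f\ge0$. Since $f$ is strictly convex with $f(0)=0$,
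\[
f(\phi_1)>0,\qquad f'(\phi_1)=\sum_\D\frac{m_jk_j\gamma_j}{2P_j^3}-1\ge\frac{f(\phi_1)}{\phi_1}>0 .
\]
Apply Proposition~2(i) to each beam on $[\xi_-,\xi_+]$, with $k=k_j$, $P=P_j$ and $V=\gamma_j(\phi-\phi_1)\ge0$. Integrating Eq.~\eqref{phi}, we find
\[
0=\sigma\big[\phi'\big]_{\xi_-}^{\xi_+}=\int_{\xi_-}^{\xi_+}\Big(\phi-\sum_\D m_jn_j\Big)d\xi
\le-\int_{\xi_-}^{\xi_+}\big[f(\phi_1)+f'(\phi_1)(\phi-\phi_1)\big]d\xi<0 .
\]
This contradiction proves the Theorem. \hfill$\square$

\medskip
The bound \eqref{slope} is compatible with the KdV picture. For $\nu>\nu_c$, the inverse width $\kappa$ tends to zero as $|c|\downarrow C$, and the bound is then smaller than every power of $\kappa$. A defect of that size would be invisible to the multiscale expansion. It is nevertheless strictly positive at every supersonic speed.

For one beam, the Theorem proves the conjecture stated in Ref.~\cite{dll} for the exponential kernel.

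\medskip\noindent\textbf{Corollary.} \emph{Let $\mathcal W(x)=e^{-|x|/\ell}/(2\ell)$ with any $\ell>0$, and let $|c|\ge\sqrt2$. Every solution of}
\[
icu'+u''+u\,\mathcal W*(1-|u|^2)=0
\]
\emph{with $u'\in L^2(\mathbb R)$ and $1-|u|^2\in L^2(\mathbb R)$ is constant.}

\medskip
To see this, take $U_1=\bar u$ and $\phi=\mathcal W*(|u|^2-1)$. These solve the traveling wave equations with $d_1=2$, $g_1=q=1/2$, $u_1=1$ and $\nu=\ell^2$, for which $C=\sqrt2$. Finite energy implies $|u|\to1$ \cite{dll}, so $\phi\to0$. The equation gives $u''\in L^2$, so $u'\to0$. By the Theorem $\phi\equiv0$. Then $|u'|$ is constant, and hence zero.

\section{Dark-bright soliton pairs}

The Theorem also restricts the dark-bright pairs of Ref.~\cite{hf}. For strong nonlocality, the parameter relation found there allows speeds on both sides of $C$, and only the subsonic ones can correspond to solitary waves. We now show that the restriction $|c|<C$ cannot be improved.

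Take $\D=\{1\}$, $\B=\{2\}$ and $g_1/d_1=g_2/d_2$, so that $\gamma_1=\gamma_2=\gamma$. We use the classical solutions of the P\"oschl-Teller well. Similar profiles give exact bright nematicons \cite{macneil}, and excited bright modes trapped by a dark soliton are known in local media \cite{charal}. With $T=\tanh\eta\xi$, $S=\sech^2\eta\xi$ and $\chi=c/d_1$, put
\begin{equation}\label{exact}
\phi=-\frac{6\eta^2}{\gamma}S,\qquad
U_1=\frac{3\eta^2T^2+3i\chi\eta T-\chi^2-\eta^2}{\sqrt{(\chi^2+\eta^2)(\chi^2+4\eta^2)}},\qquad
\psi_2=B\,T\,\sech\,\eta\xi .
\end{equation}
Substitution shows that both of Eqs.~\eqref{psi} hold if $\lambda_2=-\eta^2$, which fixes $\Omega_2$. Furthermore,
\begin{gather*}
n_1=-\frac{3\eta^2S}{\chi^2+\eta^2}+\frac{9\eta^4S^2}{(\chi^2+\eta^2)(\chi^2+4\eta^2)},\qquad|\psi_2|^2=B^2S(1-S),\\
\phi-\sigma\phi''=-\frac{6\eta^2}{\gamma}\big[(1-4\sigma\eta^2)S+6\sigma\eta^2S^2\big].
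\end{gather*}
Both sides of Eq.~\eqref{phi} are thus combinations of $S$ and $S^2$. Matching the coefficients of $S^2$, and the values at $S=1$, gives
\begin{gather}
m_2B^2=\frac{36\sigma\eta^4}{\gamma}+\frac{9m_1\eta^4}{(\chi^2+\eta^2)(\chi^2+4\eta^2)},\label{amp}\\
\big(c^2+4d_1^2\eta^2\big)\Big(1+\frac{\nu\eta^2}{q}\Big)=C^2 .\label{width}
\end{gather}
For every $|c|<C$ and every $\nu>0$, Eq.~\eqref{width} has exactly one solution $\eta>0$, and Eq.~\eqref{amp} then gives a real $B$. The first beam is dark, since $n_1<0$ everywhere, and the second is a bright dipole.

Together with the Theorem, this shows that for $g_1/d_1=g_2/d_2$ \emph{the set of speeds of dark-bright solitary waves is exactly $(-C,C)$, for every degree of nonlocality}.

\section{Conclusions}

We have determined the exact status of the antidark nematicons predicted by multiscale expansions. They do not exist as solitary waves of the full system, for any amplitude, nonlocality or number of beams. Every solitary wave is subsonic and contains a dip, and an explicit dark-bright family shows that all subsonic speeds can occur. The Theorem also applies to stripe solitons of the isotropic two-dimensional model, which obey the same ordinary differential equations.

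These results do not contradict the KdV description, or the simulations of Ref.~\cite{hf}, over finite distances. They show that an antidark pulse cannot be both steady and localized. We have not estimated how quickly such a pulse loses energy, and Eq.~\eqref{slope} is only a lower bound. We have also not addressed the stability of the family \eqref{exact}, or which subsonic speeds admit exact dark-dark pairs when the two beams have different parameters.

\appendix
\section{Details on the first crest}

We prove Proposition~1 with a series in powers of $\sech^2$. Series solutions and their recurrences were used for higher-order KdV equations by Kichenassamy and Olver \cite{ko}. The point here is that the series can be centered so that all its coefficients are positive.

\emph{The recurrence.} We solve Eq.~\eqref{phi} together with
\begin{equation}\label{third}
n_j''+4k_j^2n_j=2\gamma_j\phi+\gamma_jQ_j,\qquad Q_j=2\phi n_j+2\int_{-\infty}^\xi\phi\,n_j'\,d\xi .
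\end{equation}
For decaying solutions with $N=1+n_j>0$, this implies Eq.~\eqref{rho}. Indeed, differentiation gives $N'''+4(k_j^2-\gamma_j\phi)N'-2\gamma_j\phi'N=0$. Hence
\[
\tfrac12NN''-\tfrac14N'^2+(k_j^2-\gamma_j\phi)N^2=\rho_j^3\rho_j''+(k_j^2-\gamma_j\phi)\rho_j^4
\]
is constant, and its value at $-\infty$ is $k_j^2$.

For $\xi<0$ let $w=\sech^2(\kappa\xi/2)$. Then
\[
w'=\kappa w\sqrt{1-w},\qquad (w^l)''=\kappa^2\big[l^2w^l-l(l+\tfrac12)w^{l+1}\big].
\]
Let $h_l=4^{1-l}\mathrm{Cat}_l$, where $\mathrm{Cat}_l=\binom{2l}{l}/(l+1)$ are the Catalan numbers. Then $h_l=O(l^{-3/2})$ and
\begin{equation}\label{cat}
(l^2-1)h_l=(l-1)(l-\tfrac12)h_{l-1},\qquad
\sum_{l\ge1}h_lw^l=4e^{\kappa\xi},\qquad
\sum_{s=1}^{l-1}h_sh_{l-s}\le8h_l .
\end{equation}
The second relation is the Catalan generating function, and the third follows from $\sum_{s=1}^{l-1}\mathrm{Cat}_s\mathrm{Cat}_{l-s}=\mathrm{Cat}_{l+1}-2\,\mathrm{Cat}_l\le2\,\mathrm{Cat}_l$.

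We seek
\[
\phi=\sum_{l\ge1}\alpha_lh_lw^l,\qquad n_j=\sum_{l\ge1}\beta_{jl}h_lw^l .
\]
Put $\Delta_l=\kappa^2(l^2-1)$. In the basis $h_lw^l$, the coefficients of $\phi''$ are $\kappa^2\alpha_l+\Delta_l(\alpha_l-\alpha_{l-1})$, and similarly for $n_j''$. Those of $Q_j$ are
\begin{equation}\label{Q}
Q_{jl}=\frac1{h_l}\sum_{s=1}^{l-1}\Big(2+\frac{2s}{l}\Big)\alpha_{l-s}\beta_{js}h_{l-s}h_s .
\end{equation}
Let $\mu_j=2\gamma_j/(\kappa^2+4k_j^2)$, so that $F(\kappa^2)=0$ reads $\sigma\kappa^2=1-\sum m_j\mu_j$. At order $l=1$ the equations hold with $\alpha_1=a$ and $\beta_{j1}=\mu_ja$, where $a>0$ is free. For $l\ge2$, Eq.~\eqref{third} gives
\begin{equation}\label{beta}
(l^2\kappa^2+4k_j^2)\beta_{jl}=\Delta_l\beta_{j,l-1}+2\gamma_j\alpha_l+\gamma_jQ_{jl}.
\end{equation}
Introduce
\[
r_{jl}=\beta_{jl}-\mu_j\alpha_l,\qquad\delta_l=\Delta_l(\alpha_{l-1}-\alpha_l),
\]
so that $r_{j1}=0$. Equation~\eqref{phi} becomes $\sigma\delta_l=\sum_jm_jr_{jl}$. Together with Eq.~\eqref{beta}, this is equivalent to
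\begin{subequations}\label{rec}
\begin{gather}
G_l\,\delta_l=\sum_jm_j\frac{\Delta_lr_{j,l-1}+\gamma_jQ_{jl}}{l^2\kappa^2+4k_j^2},\label{reca}\\
r_{jl}=\frac{\Delta_lr_{j,l-1}+\mu_j\delta_l+\gamma_jQ_{jl}}{l^2\kappa^2+4k_j^2},\label{recb}
\end{gather}
\end{subequations}
where
\[
G_l=\sigma-\sum_j\frac{m_j\mu_j}{l^2\kappa^2+4k_j^2}=-\frac{F(l^2\kappa^2)}{\Delta_l}\ \ge\ G_2>0 .
\]
These relations determine all coefficients as polynomials in $a$, with $\alpha_l=a+O(a^2)$ as $a\to0$. In particular, $\alpha_2$ is $a$ minus a positive multiple of $a^2$. Call its positive zero $A_2$.

\emph{Signs and bounds.} Suppose that $0<a\le A_2$ and $\alpha_1,\dots,\alpha_{L-1}\ge0$. We claim that
\begin{equation}\label{claim}
0<\delta_l\le Ka^2,\qquad0<r_{jl}\le Ka^2\qquad(2\le l\le L).
\end{equation}
Here and below $K$ denotes constants independent of $a$, $l$ and $L$.

Positivity follows by induction from Eqs.~\eqref{Q} and \eqref{rec}. We have $Q_{j2}>0$, and $Q_{jl}$ involves only $\alpha_s\ge0$ and $\beta_{js}=r_{js}+\mu_j\alpha_s\ge0$ with $s<l$. In particular $a=\alpha_1>\alpha_2>\dots>\alpha_L$.

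For the upper bounds, set $H_l=a^2+\max_j\max_{s\le l}r_{js}$. Equations~\eqref{cat} and \eqref{Q} give
\[
Q_{jl}\le32a(H_{l-1}+\mu_ja)\le KH_{l-1}.
\]
Then Eq.~\eqref{reca} gives $\delta_l\le KH_{l-1}$, and Eq.~\eqref{recb} gives $H_l\le(1+K/l^2)H_{l-1}$. Since $H_1=a^2$ and $\prod(1+K/l^2)$ converges, the claim follows.

\emph{The choice of $a$.} Let $L\ge3$, and suppose that $\alpha_1,\dots,\alpha_{L-1}\ge0$ on $(0,A_{L-1}]$ and $\alpha_{L-1}(A_{L-1})=0$. By Eq.~\eqref{claim}, $\alpha_L(A_{L-1})<0$, whereas $\alpha_L>0$ for small $a$. So $\alpha_L$ has a smallest positive zero $A_L<A_{L-1}$, and the same supposition holds with $L$ in place of $L-1$. This defines a decreasing sequence $A_L$. At $a=A_L$,
\[
0\le\alpha_l=\sum_{s=l+1}^L\frac{\delta_s}{\Delta_s}\le\frac{Ka^2}{l}\qquad(1\le l\le L).
\]
Taking $l=1$ shows that $A_L\ge1/K$, so $A_L$ decreases to a limit $a_*>0$. Letting $L\to\infty$ at fixed $l$, we obtain
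\[
0\le\alpha_l(a_*)\le K/l\qquad\text{for all }l .
\]

Fix $a=a_*$. Then Eq.~\eqref{claim} holds for all $l$. The $\alpha_l$ decrease strictly and are therefore positive, and the $\beta_{jl}$ are positive and bounded. The series converge for $0\le w\le1$ and may be differentiated term by term for $w<1$. They define a solution on $\xi<0$ with $\phi,n_j>0$ that decays like $e^{\kappa\xi}$. Moreover,
\[
\phi'=\kappa\sqrt{1-w}\,\sum_ll\alpha_lh_lw^l,\qquad\sum_ll\alpha_lh_l\le K\sum_lh_l<\infty .
\]
Hence $\phi'>0$ for $\xi<0$, and $\phi'\to0$ as $\xi\uparrow0$. The height of the crest is $\phi_0=\sum\alpha_lh_l\le4a_*$.

\emph{The slope of the intensities.} Drop the last two terms of Eq.~\eqref{beta}, which are positive, and set $y=2k_j/\kappa$. Euler's product for $\sinh$ gives
\[
\inf_l\beta_{jl}\ge\mu_ja_*\prod_{l\ge2}\frac{l^2-1}{l^2+y^2}
=\mu_ja_*\frac{(1+y^2)\pi y}{2\sinh\pi y}=\frac{\gamma_ja_*\pi y}{\kappa^2\sinh\pi y}.
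\]
Each $w^l$ is increasing on $\xi<0$, so the second relation in Eq.~\eqref{cat} yields $n_j'\ge4\kappa e^{\kappa\xi}\inf_l\beta_{jl}$. With $a_*\ge\phi_0/4$, this is Eq.~\eqref{slope}. \hfill$\square$

\section{Details on the mean intensity}

Proposition~2 is similar in spirit to the Deift-Simon lower bound for the density of states \cite{ds}, but we need the term linear in $V$, and we prove it directly. Rescaling $\xi$ by $1/P$, $\rho^2$ by $k/P$ and $V$ by $P^2$, we may take $k=P=1$. Put
\[
N=\rho^2,\qquad X=\frac{\rho'}{\rho},\qquad W=2N+N^{-2}-3=\frac{(N-1)^2(2N+1)}{N^2}\ge0 .
\]
The equation reads $X'=N^{-2}-1-X^2+V$, so
\begin{equation}\label{id}
2I(a,b)=\int_a^b(W-X^2)\,d\xi+X(a)-X(b).
\end{equation}
We also use
\[
J=\tfrac12\big(NX^2+N+N^{-1}\big)\ge1,\qquad J'=VNX .
\]

\emph{One monotone piece.} Suppose that $X>0$ on $(\xi_1,\xi_2)$ and $X(\xi_2)=0$. There $J\le J_*:=J(\xi_2)$, so $J_*>1$ and
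\[
0<X\le Y(N):=\Big(\frac{2J_*-N-N^{-1}}{N}\Big)^{1/2}.
\]
Since $Y$ is positive just below $N(\xi_2)$ and vanishes at it, $N(\xi_2)$ is the larger root of $N+N^{-1}=2J_*$. Using $N$ as the variable of integration, and $W\ge0$, we get
\begin{equation}\label{compare}
\int_{\xi_1}^{\xi_2}(W-X^2)\,d\xi=\int\Big(\frac WX-X\Big)\frac{dN}{2N}\ \ge\ \int\Big(\frac WY-Y\Big)\frac{dN}{2N}.
\end{equation}
The right side is the value of the left side for the solution with $V=0$,
\[
\hat N(\xi)=J_*+\sqrt{J_*^2-1}\,\cos2\xi,\qquad-\tau\le\xi\le0,
\]
where $\tau\in(0,\pi/2]$ is fixed by $\hat N(-\tau)=N_0:=N(\xi_1)$. Let $X_0=Y(N_0)$. For this solution,
\[
\int_{-\tau}^0(\hat N-1)\,d\xi=(J_*-1)\tau+\tfrac12N_0X_0 .
\]
By Eq.~\eqref{id}, the right side of Eq.~\eqref{compare} therefore equals
\[
2(J_*-1)\tau-X_0(1-N_0).
\]
If $N_0\ge1$, this is at least $2(J_*-1)\tau$. If $N_0<1$, then $N_0<J_*$ forces $\tau>\pi/4$, and
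\[
J_*-1=\frac12\Big[N_0X_0^2+\frac{(1-N_0)^2}{N_0}\Big]\ge X_0(1-N_0).
\]
In both cases,
\begin{equation}\label{piece}
\int_{\xi_1}^{\xi_2}(W-X^2)\,d\xi\ge\Big(2-\frac4\pi\Big)(J_*-1)\tau>0 .
\end{equation}
By reflection, the same holds on an interval where $X<0$ and $X$ vanishes at the left end.

\emph{Proof of (i).} Since $X(a)\ge0\ge X(b)$, every component of $\{X\ne0\}$ in $(a,b)$ is of one of these two kinds. Where $X=0$, the integrand in Eq.~\eqref{id} is $W\ge0$. The boundary terms are nonnegative as well, so $I(a,b)\ge0$.

\emph{Proof of (ii).} We have $X\not\equiv0$, for otherwise $N\equiv1$ and $V\equiv0$. Also, $X$ cannot be positive on a half-line $(\xi_1,\infty)$, because $J$ would be nondecreasing and greater than $1$ there, while $J\to1$. Likewise, $X$ cannot be negative on a half-line $(-\infty,\xi_2)$.

Fix one component of $\{X\ne0\}$. By the above, $X$ vanishes at a finite end point of it, where $N$ is largest. For large $R$, Eq.~\eqref{piece} applies to its intersection with $(-R,R)$. Since $\tau$ does not decrease with $R$, this piece contributes at least a fixed positive amount to Eq.~\eqref{id}.

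All other components in $(-R,R)$ contribute positively, except possibly an increasing piece ending at $R$ and a decreasing piece starting at $-R$. On these two pieces $J\le J(\pm R)\to1$, so $X\to0$ and $N\to1$ uniformly on them. Their contributions are bounded below by
\[
-\int X^2\,d\xi=-\int\frac{|X|\,|dN|}{2N},
\]
which tends to zero. Finally $X(\pm R)\to0$, and (ii) follows. \hfill$\square$

\end{document}
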